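# A short proof of the Cao–Wang–Zhang identity for shrinking Ricci solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Wang and Zhang proved that $\int|\nabla \mathrm{Ric}|^2e^{-f}=\int|\operatorname{div}\mathrm{Rm}|^2e^{-f}$ on a complete gradient shrinking Ricci soliton whose Ricci curvature is bounded below and whose curvature grows at most exponentially. We give a self-contained proof with one integration by parts, and without the lower Ricci bound. The idea is to factor the difference of the two integrands as the inner product of $\nabla\mathrm{Ric}$ with a tensor of zero weighted divergence. A few more lines give the equality, in $[0,\infty]$, on every complete shrinker, and the classification of locally conformally flat shrinkers.

## 1. Introduction

A *shrinker* is a connected Riemannian manifold $(M^n,g)$ with a smooth function $f$ such that
$$\mathrm{Ric}+\nabla^2f=\rho g,\qquad \rho>0\text{ constant}. \tag{1}$$
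Write $d\nu=e^{-f}d\mu$, where $d\mu$ is the Riemannian measure. Let $\|\cdot\|$ be the $L^2(\nu)$ norm, and let $r$ be the distance from a fixed point $o$.

**Theorem 1.** *Let $(M,g,f)$ be a complete shrinker with $|\mathrm{Rm}|\le e^{a(r+1)}$ for some $a>0$. Then*
$$\int_M|\nabla \mathrm{Ric}|^2\,d\nu=\int_M|\operatorname{div}\mathrm{Rm}|^2\,d\nu, \tag{2}$$
*and both sides are finite.*

This contains the main theorem of Cao, Wang and Zhang [CWZ, Theorem 1], who assume in addition that $\mathrm{Ric}$ is bounded below.

### Previous proofs

X. Cao [C] proved (2) on closed shrinkers. The proof in [CWZ] justifies his four integrations by parts on a noncompact manifold. It uses a second-variation estimate for the growth of $f$, Shi's derivative estimates for the Ricci flow, and Bishop–Gromov comparison.

The simplest earlier proof that we know is due to Munteanu and Sesum [MS]. They show that $\|\mathrm{Ric}\|<\infty$ on every complete shrinker. They then prove (2), with finiteness, whenever $\int|\mathrm{Rm}|^2e^{-\lambda f}d\mu<\infty$ for some $\lambda<1$.

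Their proof of (2) starts from the elliptic equation for $\mathrm{Ric}$ and integrates by parts twice against a cutoff. An absorption argument gives $\|\nabla\mathrm{Ric}\|<\infty$, and a second pass removes the cutoff. The proof draws on B.-L. Chen's theorem that the scalar curvature is nonnegative [Ch], and on the Cao–Zhou theorems on the growth of $f$ and of volume [CZ]. The latter also show that the hypothesis of Theorem 1 implies theirs. A variant of their cutoff formula appears in [Zf].

Later, Li and Wang [LW] showed that $\int|\mathrm{Rm}|^2e^{-\lambda f}d\mu<\infty$ for all $\lambda>0$ on every complete shrinker. Together with [MS], this gives (2) and finiteness in general. That route depends on the deep $L^2$ curvature bound of Jiang and Naber [JN].

### What is new

The contribution is the proof, which uses none of the results above. Its core is the inequality
$$\Big|\,\|\varphi\,\nabla \mathrm{Ric}\|-\|\varphi\operatorname{div}\mathrm{Rm}\|\,\Big|\le 2\,\big\|\,|\nabla\varphi|\,\mathrm{Ric}\,\big\|, \tag{3}$$
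valid for every compactly supported Lipschitz function $\varphi$. The simplifications are these.

* Inequality (3) follows from a difference of squares and one integration by parts. The elliptic equation for $\mathrm{Ric}$ is not needed.
* The right side of (3) contains no derivative of curvature. So no preliminary bound on $\nabla\mathrm{Ric}$ is needed, whether by Shi's estimates or by absorption.
* No lower bound for $f$ or for the scalar curvature is needed, and no volume growth theorem. One differential inequality for the weighted volume element replaces them.

The commutations in Step 1 below are pointwise forms of computations in [C]. Once integrated, they are equivalent to the cutoff formula of [MS]. Step 3 is the argument of Morgan [M] and Wei–Wylie [WW], reproduced in full. The use of distance cutoffs goes back to Gaffney [G].

Section 2 is the entire proof of Theorem 1. Its only geometric inputs are the Bianchi identity, the Ricci identity and the Riccati equation along a geodesic. Sections 3 and 4 are supplements, which remove the growth hypothesis from the equality (2) and recover the other two theorems of [CWZ].

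## 2. Proof of Theorem 1

We use orthonormal frames, sum over repeated indices, and write $f_i=\nabla_if$ and $f_{ij}=\nabla_i\nabla_jf$. Norms are full tensor norms. As in [CWZ], the conventions are
$$R_{jk}=R_{ijik},\qquad [\nabla_i,\nabla_j]V_k=R_{ijkl}V_l,\qquad(\operatorname{div}\mathrm{Rm})_{jkl}=\nabla_iR_{ijkl}.$$
Put $\delta_i=\nabla_i-f_i$. For a smooth vector field $X$ and a compactly supported Lipschitz function $u$, the divergence theorem reads
$$\int u\,\delta_iX_i\,d\nu=-\int\langle\nabla u,X\rangle\,d\nu. \tag{4}$$

### Step 1. Two tensors with the same weighted divergence

Split $\nabla_iR_{jk}=P_{ijk}+D_{ijk}$, where
$$P_{ijk}=\nabla_jR_{ik},\qquad D_{ijk}=\nabla_iR_{jk}-\nabla_jR_{ik}.$$
The second Bianchi identity gives $D_{ijk}=\nabla_lR_{lkij}$. Hence
$$|P|=|\nabla\mathrm{Ric}|,\qquad |D|=|\operatorname{div}\mathrm{Rm}|.$$
Equation (1) gives a second expression for $D$:
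$$D_{ijk}=-[\nabla_i,\nabla_j]f_k=R_{ijlk}f_l. \tag{5}$$
Comparing the two expressions, and then contracting, we get
$$\delta_iR_{ijkl}=0,\qquad \delta_iR_{ik}=0. \tag{6}$$
By (5) and (6), $\delta_iD_{ijk}=R_{ijlk}f_{il}$. By (6), the commutator $[\delta_i,\nabla_j]=[\nabla_i,\nabla_j]+f_{ij}$, and (1) used twice,
$$
\begin{aligned}
\delta_iP_{ijk}=[\delta_i,\nabla_j]R_{ik}
&=(R_{jl}+f_{jl})R_{lk}+R_{ijkl}R_{il}\\
&=R_{ijlk}(\rho g_{il}-R_{il})=R_{ijlk}f_{il}.
\end{aligned}
$$
Therefore $\delta_i(P-D)_{ijk}=0$.

### Step 2. A difference of squares

Let $X_i=(P-D)_{ijk}R_{jk}$, so that $|X|\le(|P|+|D|)\,|\mathrm{Ric}|$. By Step 1,
$$\delta_iX_i=\langle P-D,\,P+D\rangle=|P|^2-|D|^2.$$
Apply (4) with $u=\varphi^2$ and use Cauchy–Schwarz:
$$\big|\,\|\varphi P\|^2-\|\varphi D\|^2\big|\le2\big(\|\varphi P\|+\|\varphi D\|\big)\,\big\|\,|\nabla\varphi|\,\mathrm{Ric}\,\big\|.$$
Dividing by $\|\varphi P\|+\|\varphi D\|$ gives (3). If this sum is zero, (3) is trivial.

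Now take $\varphi_s=\min\{1,(2-r/s)_+\}$. These functions have compact support by completeness, satisfy $|\nabla\varphi_s|\le1/s$, and increase to $1$ as $s\to\infty$. By (3),
$$\Big|\,\|\varphi_s\nabla \mathrm{Ric}\|-\|\varphi_s\operatorname{div}\mathrm{Rm}\|\,\Big|\le\frac2s\,\|\mathrm{Ric}\|. \tag{7}$$
By monotone convergence, *(2) holds in $[0,\infty]$ as soon as $\|\mathrm{Ric}\|<\infty$.*

### Step 3. Exponentials are integrable

In geodesic polar coordinates $(t,\theta)$ about $o$, before the cut locus, write $d\mu=J\,dt\,d\theta$. The traced Riccati equation gives $\partial_t^2\log J\le-\mathrm{Ric}(\partial_t,\partial_t)$. So, by (1),
$$\partial_t^2(\log J-f)\le-\rho.$$
Fix $t_0>0$ smaller than the injectivity radius at $o$. On the compact sphere $t=t_0$, the function $\log J-f$ and its $t$-derivative are bounded. Integrating twice gives $Je^{-f}\le e^{C+Ct-\rho t^2/2}$ from $t_0$ to the cut locus, with $C$ independent of $\theta$. Since the cut locus has measure zero,
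$$\int_Me^{br}\,d\nu<\infty\qquad\text{for every }b\in\mathbb R. \tag{8}$$

### Conclusion

The growth hypothesis and (1) give $|\mathrm{Ric}|+|\nabla^2f|\le Ce^{ar}$. Integrating along minimizing geodesics from $o$ gives $|\nabla f|\le Ce^{ar}$. Then (5) gives $|\operatorname{div}\mathrm{Rm}|\le Ce^{2ar}$. By (8), both $\|\mathrm{Ric}\|$ and $\|\operatorname{div}\mathrm{Rm}\|$ are finite, and Step 2 finishes the proof. ∎

## 3. The equality without curvature assumptions

Steps 1–3 did not use the growth hypothesis. To remove it from the equality, we only need the Munteanu–Sesum bound $\|\mathrm{Ric}\|<\infty$. The proof below starts from the same identity as theirs. It couples that identity with a second one, which replaces the results of [Ch] and [CZ].

**Theorem 2.** *On every complete shrinker, $\|\mathrm{Ric}\|<\infty$ and (2) holds in $[0,\infty]$.*

*Proof.* By (8), we may add a constant to $f$ so that $\nu(M)=1$. Let $R$ denote the scalar curvature. By (1) and (6),
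$$\delta_i(R_{ij}f_j)=\rho R-|\mathrm{Ric}|^2,\qquad \delta_if_i=n\rho-R-|\nabla f|^2.$$
Set $x=\|\varphi_s^2\,\mathrm{Ric}\|$ and $y=\|\varphi_s\nabla f\|$. Apply (4) to the first identity with $u=\varphi_s^4$ and to the second with $u=\varphi_s^2$. Since $|R|\le\sqrt n\,|\mathrm{Ric}|$, Cauchy–Schwarz gives
$$x^2\le\rho\sqrt n\,x+\frac{4xy}{s},\qquad y^2\le n\rho+\sqrt n\,x+\frac{2y}{s}.$$
The first inequality gives $x\le\rho\sqrt n+4y/s$. Substituting this into the second gives
$$y^2\le2n\rho+(4\sqrt n+2)\,y/s.$$
Thus $y$ stays bounded as $s\to\infty$, and so $\|\mathrm{Ric}\|=\lim_{s\to\infty} x\le\rho\sqrt n$. Step 2 now gives (2). ∎

Theorem 2 does not assert that the two sides of (2) are finite. Without a growth hypothesis, finiteness is the deeper consequence of [LW] mentioned above, which we neither use nor reprove.

## 4. Locally conformally flat shrinkers

The following statement contains Theorems 2 and 3 of [CWZ]. In this generality it is due to Z.-H. Zhang [Zz], building on [ENM], [NW], [PW] and [CWZ]. Another proof is in [MS]. Our deduction follows the outline of [CWZ], with (7) in place of (2).

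**Corollary 3.** *Let $(M^n,g,f)$, $n\ge3$, be a complete locally conformally flat shrinker. If $M$ is closed, it has constant positive sectional curvature. Otherwise its universal cover is $S^{n-1}\times\mathbb R$ or $\mathbb R^n$.*

*Proof.* The Cotton tensor vanishes, that is,
$$D_{ijk}=\frac{\nabla_iR\,g_{jk}-\nabla_jR\,g_{ik}}{2(n-1)}.$$
Therefore
$$|D|^2=\frac{|\nabla R|^2}{2(n-1)}\le\kappa^2|\nabla\mathrm{Ric}|^2,\qquad \kappa=\sqrt{\frac n{2(n-1)}}<1.$$
By (7) and Theorem 2, $(1-\kappa)\|\varphi_s\nabla\mathrm{Ric}\|\le2\|\mathrm{Ric}\|/s\to0$. Hence $\nabla\mathrm{Ric}=0$.

Now (6) gives $R_{ij}f_j=0$. Differentiating and using (1) gives $\mathrm{Ric}^2=\rho\,\mathrm{Ric}$. So $TM$ splits into parallel eigendistributions with eigenvalues $0$ and $\rho$, of ranks $m$ and $n-m$, say.

Since the Weyl tensor vanishes, orthonormal eigenvectors with eigenvalues $\lambda,\lambda'$ span a plane of sectional curvature
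$$K=\frac{(n-1)(\lambda+\lambda')-(n-m)\rho}{(n-1)(n-2)}.$$
If $m=0$, then $K=\rho/(n-1)$ on all planes, and $M$ is closed. If $m=n$, then $M$ is flat.

If $0<m<n$, the universal cover splits along the two distributions, by de Rham's theorem. Mixed planes then have $K=0$, which forces $m=1$. The other factor has constant curvature $\rho/(n-2)$, so the cover is $S^{n-1}\times\mathbb R$.

Finally, the trace of (1) gives $\Delta f=m\rho$, so $m=0$ whenever $M$ is closed. ∎

## References

[C] X. Cao, *Compact gradient shrinking Ricci solitons with positive curvature operator*, J. Geom. Anal. 17 (2007); arXiv:math/0601599.

[Ch] B.-L. Chen, *Strong uniqueness of the Ricci flow*, J. Differential Geom. 82 (2009).

[CWZ] X. Cao, B. Wang and Z. Zhang, *On locally conformally flat gradient shrinking Ricci solitons*, Commun. Contemp. Math. 13 (2011); arXiv:0807.0588.

[CZ] H.-D. Cao and D. Zhou, *On complete gradient shrinking Ricci solitons*, J. Differential Geom. 85 (2010).

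[ENM] M. Eminenti, G. La Nave and C. Mantegazza, *Ricci solitons: the equation point of view*, Manuscripta Math. 127 (2008).

[G] M. P. Gaffney, *A special Stokes's theorem for complete Riemannian manifolds*, Ann. of Math. 60 (1954).

[JN] W. Jiang and A. Naber, *$L^2$ curvature bounds on manifolds with bounded Ricci curvature*, Ann. of Math. 193 (2021).

[LW] Y. Li and B. Wang, *Heat kernel on Ricci shrinkers*, Calc. Var. Partial Differential Equations 59 (2020); arXiv:1901.05691.

[M] F. Morgan, *Manifolds with density*, Notices Amer. Math. Soc. 52 (2005).

[MS] O. Munteanu and N. Sesum, *On gradient Ricci solitons*, J. Geom. Anal. 23 (2013); arXiv:0910.1105.

[NW] L. Ni and N. Wallach, *On a classification of gradient shrinking solitons*, Math. Res. Lett. 15 (2008).

[PW] P. Petersen and W. Wylie, *On the classification of gradient Ricci solitons*, Geom. Topol. 14 (2010).

[WW] G. Wei and W. Wylie, *Comparison geometry for the Bakry–Emery Ricci tensor*, J. Differential Geom. 83 (2009); arXiv:0706.1120.

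[Zf] F. Zhang, *The rigity of spaces with cyclic parallel Ricci tensor*, arXiv:2608.21732.

[Zz] Z.-H. Zhang, *Gradient shrinking solitons with vanishing Weyl tensor*, Pacific J. Math. 242 (2009).
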